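\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\newcommand{\CH}{\operatorname{CH}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ix}{\mathcal X}
\newcommand{\iy}{\mathcal Y}
\newcommand{\bx}{\mathbf X}
\newcommand{\by}{\mathbf Y}
\newcommand{\A}{\mathbb A}
\newcommand{\G}{\mathbb G}
\newcommand{\TT}{\mathbb T}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
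\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\minus}{\smallsetminus}

\begin{document}
\title[Hypertoric quotients beyond GIT]{Strong regular embeddings and hypertoric quotients beyond geometric invariant theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the integral Chow ring of every maximal separated hypertoric quotient stack, and we determine exactly when it agrees with that of the ambient Lawrence toric stack. We also prove a Lefschetz theorem for strong regular embeddings. Together these results answer a question and prove two conjectures of Edidin.
\end{abstract}

\maketitle

\section{Introduction}
Let $T$ be a torus of rank $d$ acting on a vector space $V$ with finite generic stabilizer, and let $\mu\colon V\times V^*\to\Lie(T)^*$ be the moment map. An invariant open set $U\subset V\times V^*$ on which $T$ acts properly determines an embedding of smooth Deligne-Mumford stacks
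$$\iota\colon \iy=[(U\cap\mu^{-1}(0))/T]\longrightarrow \ix=[U/T].$$
Its normal bundle is trivial, so it is a \emph{strong regular embedding} in the sense of Edidin \cite{Edi}. This means that it is the base change of a regular embedding $\by\to\bx$ of coarse spaces.

The usual choice of $U$ is the stable locus of a generic character. Then $\by$ is a hypertoric variety and $\bx$ is a Lawrence toric variety. Hausel and Sturmfels \cite{HS} showed that the two have the same cohomology. Edidin proved the analogous statement for the integral Chow groups of both the stacks and the coarse spaces. Both proofs use a filtration which comes from projectivity, and Edidin asked for a non-quasi-projective quotient where the statement fails \cite[Remark 5.7]{Edi}.

Geometric invariant theory can account for very few of the possible quotients. For example, when $\mu^{-1}(0)/\!/T$ is the surface singularity $A_{n-1}$, the maximal choices of $U$ correspond to the $2^{\binom n2}$ tournaments on $n$ vertices. Only the $n!$ transitive ones are stable loci.

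In this paper we treat all maximal $U$, for all $T$ and $V$. Each has an explicit list of inhomogeneous polynomials attached to it, and the relations in $\CH^*(\ix)$ are the leading forms of these polynomials. Our first main result, Theorem \ref{thm.ring}, says that $\CH^*(\iy)$ has the same generators, and that its relations are the leading forms of \emph{all} elements of the ideal which the polynomials generate. In particular integral Kirwan surjectivity holds in Chow theory for every separated quotient.

Our second main result, Theorem \ref{thm.criterion}, answers Edidin's question. For maximal $U$, the pullback $\iota^*$ is an isomorphism if and only if $\bx$ is proper over the affine quotient, and this is decided by a condition in rank two. Both outcomes occur among non-quasi-projective quotients (Examples \ref{ex.fail} and \ref{ex.hold}).

The positive half of this criterion comes from a general Lefschetz theorem (Theorems \ref{thm.lefschetz} and \ref{thm.stacks}). It applies to any strong regular embedding of smooth quotient stacks which is attracting for a $\G_m$-action, and it needs no filtration.

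\subsection{Applications}

\subsubsection{Resolutions of singularities}
Edidin conjectured that a functorial resolution of a Lawrence toric variety has the same integral Chow ring as the induced resolution of the hypertoric variety \cite[Conjecture 5.8]{Edi}. He made a parallel conjecture for generalized Euler sequences \cite[Section 1.1.1]{Edi}. We prove both, and we extend the first to all conical symplectic singularities (Theorem \ref{thm.criterion} and Section \ref{sec.euler}).

The Lefschetz theorem combines the local product structure found in \cite{Edi} with Springer's contraction argument \cite{Spr}, which Soergel and Wendt carried over to motives \cite[Section 7]{SW}. For smooth quasi-projective varieties, results of this kind were obtained from the Bia\l ynicki-Birula decomposition by Hoskins and Pepin Lehalleur \cite[Appendix B]{HPL} and by Totaro \cite{Tot}. That method would also give the first conjecture for projective resolutions of GIT quotients.

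\subsubsection{Hypertoric stacks}
For stable loci, Theorem \ref{thm.ring} gives the presentations familiar from \cite{HS} and \cite{HP}. Our rank two condition is the one by which Las Vergnas characterized single element extensions of oriented matroids \cite[Section 7.1]{BLSWZ}. Such extensions correspond to zonotopal tilings, from which Arbo and Proudfoot \cite{AP} constructed non-projective hypertoric varieties. So the link between this condition and properness is a form of a known dictionary. What is new is the computation of the Chow ring for the remaining quotients, and the fact that the Chow ring detects the condition.

\subsection{Conventions and notation}
We work over $\CC$. Schemes are separated and of finite type. A \emph{functorial resolution} is one which commutes with smooth morphisms \cite[Chapter 3]{Kol}. Actions of algebraic groups lift to it.

\subsubsection{Chow groups}
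The Chow groups of a quotient stack are the equivariant Chow groups of \cite{EG}, with integer coefficients. We identify a character $\chi$ of a torus with the equivariant class of the origin in the line of weight $\chi$. If a torus $\TT$ acts on $B$ and $T\to\TT$ is a homomorphism of tori, then $[B/T]\to[B/\TT]\times BT$ is a $\TT$-torsor. Hence
\begin{equation}\label{eq.change}
\CH_*^T(B)=\CH_*^{\TT}(B)\otimes_{\CH^*(B\TT)}\CH^*(BT).
\end{equation}

\subsubsection{Higher Chow groups}
We use the six operations on the stable motivic homotopy category \cite{CD}. If $\pi\colon X\to\Spec\CC$ is a scheme, set $\omega_X=\pi^!H\ZZ$. Bloch's higher Chow groups are
$$\CH_r(X,m)=\Hom(\mathbf 1(r)[2r+m],\omega_X).$$
A regular embedding $i\colon Y\to X$ of codimension $d$ has a purity morphism
\begin{equation}\label{eq.purity}
i^*\omega_X\longrightarrow\omega_Y(d)[2d],
\end{equation}
which induces the Gysin pullback. Purity morphisms are compatible with \'etale base change and with composition, and for smooth morphisms they are isomorphisms \cite[Section 4]{DJK}.

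\section{Definitions and statements of results}

\subsection{A Lefschetz theorem}
The first definition is a Nisnevich version of \cite[Definition 3.3]{Edi}. The condition on residue fields is needed for integral statements.

\begin{definition}
A closed embedding $Y\to X$ is \emph{tubular} of codimension $d$ if for each point $y\in Y$, closed or not, there are a scheme $B$ and \'etale morphisms
$$X\longleftarrow X'\longrightarrow B\times\A^d$$
such that $Y$ and $B\times0$ have the same scheme-theoretic preimage in $X'$, and some point of $X'$ over $y$ has the same residue field as $y$.
\end{definition}

\begin{definition}
Let $\G_m$ act on $X$. An invariant closed subscheme $Y$ is \emph{attracting} if there are a scheme $S$ with an action of the multiplicative monoid $\A^1$ and a proper $\G_m$-equivariant morphism $g\colon X\to S$ such that $g^{-1}(0\cdot S)\subset Y$ as sets.
\end{definition}

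\begin{theorem}\label{thm.lefschetz}
Let $i\colon Y\to X$ be tubular of codimension $d$ and attracting. Then
$$i^*\colon\CH_r(X,m)\to\CH_{r-d}(Y,m)$$
is an isomorphism for all $r$ and $m$. If $X$ is reduced and $\tilde X\to X$ is a functorial resolution, then $\tilde Y=Y\times_X\tilde X$ is a resolution of $Y$ and $\CH^*(\tilde X)\to\CH^*(\tilde Y)$ is a ring isomorphism.
\end{theorem}

\begin{theorem}\label{thm.stacks}
Let a linear algebraic group $G$ act properly on a smooth scheme $U$, and suppose that the coarse space $\bx$ of $\ix=[U/G]$ is a scheme. Let $\iy\to\ix$ be a strong regular embedding of codimension $d$ with $\iy$ smooth. Then $\by\to\bx$ is tubular.

Suppose also that $\G_m$ acts on $U$, commuting with $G$, and that $\by$ is attracting. Then
$$\CH^*(\ix)\to\CH^*(\iy)\quad\text{and}\quad\CH^*_{orb}(\ix)\to\CH^*_{orb}(\iy)$$
are isomorphisms of rings.
\end{theorem}

\subsection{Maximal hypertoric quotients}
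Let $M$ and $N$ be the character and cocharacter lattices of $T$. Let $a_1,\dots,a_n\in M$ be the weights of $V$; they span $M_\QQ$. On $W=V\times V^*$ we use coordinates $x_i$ of weight $a_i$ and $y_i$ of weight $-a_i$. Then $\mu=\sum a_ix_iy_i$, and we put $Z=\mu^{-1}(0)$. The map $\mu$ is smooth at points with finite stabilizer.

For $\lambda\in N_\RR$ let $W_\lambda\subset W$ be the sum of the weight spaces whose weight $w$ satisfies $\pair w\lambda\ge0$. A \emph{flat} is a subspace $\bigcap_{i\in J}a_i^\perp\subset N_\RR$, where $J\subset[n]=\{1,\dots,n\}$. A \emph{ray} is a primitive element of $N$ which spans a one-dimensional flat.

\begin{definition}
A \emph{signature} is a set $\sigma$ of rays containing exactly one of $\rho$ and $-\rho$ for each ray $\rho$. We put
$$U_\sigma=W\minus\bigcup_{\rho\in\sigma}W_\rho .$$
\end{definition}

For a generic character $\theta$, the signature $\{\rho:\pair\theta\rho<0\}$ gives the $\theta$-stable locus. The next statement is a simple relative of the description of torus quotients by bunches of cones \cite{BH}.

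\begin{proposition}\label{prop.maximal}
Every invariant open subset of $W$ on which $T$ acts properly is contained in some $U_\sigma$. The $U_\sigma$ are exactly the maximal such subsets.
\end{proposition}

Write $\ix_\sigma=[U_\sigma/T]$ and $\iy_\sigma=[(Z\cap U_\sigma)/T]$, with coarse spaces $\bx_\sigma$ and $\by_\sigma$. The space $\bx_\sigma$ is a simplicial toric variety. To a ray $\rho$ we attach the polynomial
$$f_\rho=\prod_{\pair{a_i}\rho<0}u_i\prod_{\pair{a_i}\rho>0}(1-u_i)\ \in\ \ZZ[u_1,\dots,u_n].$$
Let $I_\sigma$ be the ideal generated by the $f_\rho$ with $\rho\in\sigma$. For a nonzero polynomial $f$, let $\bar f\in\Sym M$ be its homogeneous part of highest degree, evaluated at $u_i=a_i$. Excision gives
\begin{equation}\label{eq.lawrence}
\CH^*(\ix_\sigma)=\Sym M/(\bar f_\rho:\rho\in\sigma),\qquad \bar f_\rho=\pm\prod_{\pair{a_i}\rho\neq0}a_i .
\end{equation}
This ring does not depend on $\sigma$.

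\begin{theorem}\label{thm.ring}
For every signature $\sigma$,
$$\CH^*(\iy_\sigma)=\Sym M/(\bar f: 0\neq f\in I_\sigma).$$
Consequently $\CH^*([(Z\cap U)/T])$ is generated by characters for every invariant open $U\subset W$ on which $T$ acts properly.
\end{theorem}

\begin{definition}
A signature $\sigma$ is \emph{admissible} if each two-dimensional flat $F$ carries a linear form $\theta_F$ such that $\sigma\cap F$ is the set of rays $\rho\in F$ with $\theta_F(\rho)<0$.
\end{definition}

\begin{theorem}\label{thm.criterion}
Let $\sigma$ be a signature, let $\tilde\bx_\sigma\to\bx_\sigma$ be a functorial resolution, and put $\tilde\by_\sigma=\by_\sigma\times_{\bx_\sigma}\tilde\bx_\sigma$. The following are equivalent.
\begin{enumerate}
\item[(i)] $\sigma$ is admissible.
\item[(ii)] $\bx_\sigma\to W/\!/T$ is proper.
\item[(iii)] $\CH^*(\ix_\sigma)\to\CH^*(\iy_\sigma)$ is an isomorphism.
\item[(iv)] $\CH^*_{orb}(\ix_\sigma)\to\CH^*_{orb}(\iy_\sigma)$ is an isomorphism.
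\item[(v)] $\CH_r(\bx_\sigma,m)\to\CH_{r-d}(\by_\sigma,m)$ is an isomorphism for all $r,m$.
\item[(vi)] $\CH^*(\tilde\bx_\sigma)\to\CH^*(\tilde\by_\sigma)$ is an isomorphism.
\item[(vii)] $\CH^*(\ix_\sigma)_\QQ\to\CH^*(\iy_\sigma)_\QQ$ is injective.
\end{enumerate}
\end{theorem}

The signature of a generic character is admissible, so Conjecture 5.8 of \cite{Edi} is a case of the implication (i)$\implies$(vi). Proposition \ref{prop.maximal} and Theorems \ref{thm.ring} and \ref{thm.criterion} are proved in Section \ref{sec.hypertoric}.

\section{Proofs of the Lefschetz theorems}

\subsection{Tubular embeddings}

\begin{lemma}\label{lem.formal}
Let $Y\to X$ be a regular embedding of codimension $d$. Suppose that for each affine open $\Spec A\subset X$, with $I$ the ideal of $Y$, the map $\varprojlim A/I^r\to A/I$ has a $\CC$-algebra section. Then $Y\to X$ is tubular.
\end{lemma}

\begin{proof}
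Given $y\in Y$, choose $\Spec A$ around $y$ so that $I$ is generated by a regular sequence $s_1,\dots,s_d$. The section and the assignment $t_j\mapsto s_j$ define a map
$$(A/I)[[t_1,\dots,t_d]]\to\varprojlim A/I^r.$$
It is an isomorphism on associated graded rings, hence an isomorphism. Thus the complete local rings of $X$ at $y$ and of $Y\times\A^d$ at $(y,0)$ are isomorphic over $\A^d$. By Artin approximation \cite[Corollary 2.6]{Art}, the two points have a common \'etale neighborhood over $\A^d$ with trivial residue field extensions.
\end{proof}

\begin{lemma}\label{lem.strong}
Let $\iy\to\ix$ be a strong regular embedding of codimension $d$ between smooth separated Deligne-Mumford stacks whose coarse spaces are schemes. Then $\by\to\bx$ is tubular. In particular this applies to embeddings of smooth schemes.
\end{lemma}

\begin{proof}
We may assume that $\bx=\Spec A$ and $\by=\Spec A/I$. The ideal $\mathcal I$ of $\iy$ is generated by $I$. Let $\ix_r\subset\ix$ be defined by $\mathcal I^r$. Its coarse space is $\Spec A/I^r$, since in characteristic zero coarse spaces commute with base change.

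The obstruction to extending a retraction $\ix_r\to\iy$ over $\ix_{r+1}$ lies in $H^1(\iy,T_\iy\otimes\mathcal I^r/\mathcal I^{r+1})$. This group vanishes because $\by$ is affine. We therefore obtain compatible retractions, and so compatible sections $A/I\to A/I^r$. Now apply Lemma \ref{lem.formal}.
\end{proof}

\subsection{Proof of Theorem \ref{thm.lefschetz}}
We first show that \eqref{eq.purity} is an isomorphism. This can be checked on a Nisnevich cover of $Y$, so it suffices to treat the zero section $B\to B\times\A^d$. There it follows from compatibility with composition, since the zero section followed by the smooth projection is the identity.

Let $j\colon X^\circ=X\minus Y\to X$ and $K=g_*j_!\omega_{X^\circ}=(gj)_!\omega_{X^\circ}$. In view of the triangle
$$j_!\omega_{X^\circ}\to\omega_X\to i_*i^*\omega_X,$$
it remains to prove that $\Hom(\mathbf 1(r)[s],K)=0$ for all $r$ and $s$. Here we follow Springer.

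Let $a,p\colon\A^1\times S\to S$ be the action and the projection, and let $e\colon\G_m\times S\to\A^1\times S$ be the inclusion. The action and the projection $\G_m\times X^\circ\to X^\circ$ are smooth with trivial relative tangent bundle, so they pull $\omega_{X^\circ}$ back to isomorphic objects. Base change then gives $e^*a^*K\cong e^*p^*K$. The image of $gj$ misses $0\cdot S$, so $a^*K$ vanishes on $0\times S$. Hence $a^*K\cong e_!e^*p^*K$.

By homotopy invariance, restriction to $0\times S$ is an isomorphism $p_*p^*K\to K$. Its fiber is $p_*e_!e^*p^*K$, so $p_*a^*K=0$. Finally, the identity of $\Hom(\mathbf 1(r)[s],K)$ is pullback by $a$ followed by restriction to $1\times S$. It therefore factors through $\Hom(\mathbf 1(r)[s],a^*K)=0$. This proves the first assertion.

For the second, functoriality identifies $\tilde X$ over a chart $X'$ with the pullback of $\tilde B\times\A^d$. Thus $\tilde Y\to Y$ is \'etale locally $\tilde B\to B$. It follows that $\tilde Y$ is a resolution of $Y$ and has codimension $d$ in $\tilde X$. This embedding is tubular by Lemma \ref{lem.strong}. It is attracting because the action lifts and $\tilde X\to S$ is proper. So the first assertion applies to it. \qed

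\subsection{Proof of Theorem \ref{thm.stacks}}
The first statement is Lemma \ref{lem.strong}. For the rest we use the fact that a regular embedding is strong if and only if the stabilizers act trivially on the fibers of its normal bundle \cite[Theorem 2.2]{Edi}.

Fix $q\ge0$ and choose a representation $E$ of $G$ on which the action is free outside codimension greater than $q$. Let
$$\mathcal P=[(U\times\mathbb P(E\oplus\CC^{q+1}))/G],\qquad\mathcal Q=\mathcal P\times_\ix\iy,$$
with coarse spaces $\mathbf P$ and $\mathbf Q$. A power of $\mathcal O(1)$ descends to a line bundle on $\mathbf P$ which is ample over $\bx$, so $\mathbf P$ is a scheme proper over $\bx$. The embedding $\mathcal Q\to\mathcal P$ is strong and $\mathbf Q$ is attracting. By Theorem \ref{thm.lefschetz}, $\CH^q(\mathbf P)\to\CH^q(\mathbf Q)$ is an isomorphism.

The maps $\mathcal P\to\mathbf P$ and $\mathcal Q\to\mathbf Q$ are isomorphisms outside codimension greater than $q$. Hence $\CH^q(\mathcal P)\to\CH^q(\mathcal Q)$ is an isomorphism too. By the projective bundle formula, $\CH^q(\ix)\to\CH^q(\iy)$ is a direct summand of this map.

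The inertia stack $I\ix$ is the quotient by $G$ of a smooth scheme which is finite over $U$ and inherits the $\G_m$-action. The normal bundle of $I\iy=I\ix\times_\ix\iy$ is pulled back from $\iy$ \cite[Proposition 3.9]{Edi}. So $I\iy\to I\ix$ satisfies the same hypotheses, and $\CH^*(I\ix)\to\CH^*(I\iy)$ is bijective. It preserves orbifold products by \cite[Theorem 2.6]{Edi}. \qed

\section{Application: Euler sequences and symplectic singularities}\label{sec.euler}

Let a torus $T$ act properly on a smooth variety $B$. Let $\mathbf M\subset\mathbf N$ be the coarse spaces of $T^*[B/T]\subset[T^*B/T]$. These are varieties, and the embedding of stacks is strong \cite[Section 4]{Edi}. The following is the conjecture of \cite[Section 1.1.1]{Edi}.

\begin{corollary}
If $\tilde{\mathbf N}\to\mathbf N$ is a functorial resolution and $\tilde{\mathbf M}=\mathbf M\times_{\mathbf N}\tilde{\mathbf N}$, then $\CH^*(\tilde{\mathbf N})\to\CH^*(\tilde{\mathbf M})$ is an isomorphism of integral Chow rings.
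\end{corollary}

\begin{proof}
Scaling cotangent vectors gives an action of the monoid $\A^1$ on $\mathbf N$, and $0\cdot\mathbf N=B/T$ lies in $\mathbf M$. Apply Lemma \ref{lem.strong} and Theorem \ref{thm.lefschetz} with $S=\mathbf N$.
\end{proof}

Now let $Y_0$ be an affine variety with symplectic singularities. Suppose that $\G_m$ contracts $Y_0$ to a point and scales the symplectic form with positive weight. Let $Y\to Y_0$ be a projective $\QQ$-factorial terminalization.

By results of Namikawa \cite[Theorem 17 and Appendix]{Nam1}, \cite[Section 5]{Nam2}, the universal Poisson deformation of $Y$ is realized by a flat $\G_m$-equivariant family $X\to\A^d$ with two properties. First, the base has positive weights, and the family factors through an equivariant projective morphism from $X$ to an affine cone $S$. Second, its restriction to each infinitesimal neighborhood of $0$ is a locally trivial deformation. Here $X$ takes the place of the Lawrence toric variety, but $Y$ need not have quotient singularities.

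\begin{corollary}
Both conclusions of Theorem \ref{thm.lefschetz} hold for $Y\subset X$.
\end{corollary}

\begin{proof}
The first property shows that $Y$ is attracting. Over an affine open set, a locally trivial infinitesimal deformation is trivial. Automorphisms of a trivial infinitesimal deformation are exponentials of derivations, so they lift to every higher order. The trivializations can therefore be chosen compatibly, and $Y\to X$ is tubular by Lemma \ref{lem.formal}.
\end{proof}

\section{Application: Maximal hypertoric quotients}\label{sec.hypertoric}

The hyperplanes $a_i^\perp$ divide $N_\RR$ into pointed cones generated by rays. So every $\lambda\neq0$ has a \emph{conforming} ray $\rho$, meaning one for which $\pair{a_i}\rho$ is zero or has the sign of $\pair{a_i}\lambda$, for each $i$. In this case $W_\lambda\subset W_\rho$ and $W_{-\lambda}\subset W_{-\rho}$.

\subsection{Proof of Proposition \ref{prop.maximal}}
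We check properness of the action on $U_\sigma$ by the valuative criterion. Let $p$ and $q$ be points of $U_\sigma$ over a discrete valuation ring, and suppose that $q=tp$ over the fraction field. Let $\lambda\in N$ be the valuation of $t$. Comparing coordinates shows that the reduction of $p$ lies in $W_\lambda$ and the reduction of $q$ lies in $W_{-\lambda}$. If $\lambda\ne0$, then $U_\sigma$ meets both $W_\rho$ and $W_{-\rho}$ for a conforming ray $\rho$, which is impossible. So $\lambda=0$ and $t$ is integral.

Conversely, suppose that an invariant open set $U$ meets both $W_\rho$ and $W_{-\rho}$. The projections of these two intersections to the $\rho$-fixed subspace are nonempty and open, so they meet. Thus $U$ contains points $p_0+p_+$ and $p_0+p_-$, where the subscripts give the signs of the $\rho$-weights. As $s\to0$, the point
$$p(s)=p_0+p_++\rho(s)^{-1}p_-$$
tends to the first of these and $\rho(s)p(s)$ tends to the second. So the action on $U$ is not proper. Hence an open set with proper action lies in some $U_\sigma$.

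Finally, $W_{\rho'}\subset W_\rho$ implies that every $a_i$ vanishing on $\rho'$ vanishes on $\rho$. So $\rho'=\pm\rho$, and the inclusion forces the plus sign. Therefore $U_\sigma\subset U_{\sigma'}$ implies $\sigma=\sigma'$. \qed

\subsection{Generators}
Let $\TT=\G_m^{n+1}$ have basic characters $u_1,\dots,u_n,h$. We let it act on $W$ so that $x_i$ has weight $u_i$ and $y_i$ has weight $h-u_i$. It preserves $Z$ and $U_\sigma$, and the action of $T$ is obtained by setting $u_i=a_i$ and $h=0$. Each function $z_i=x_iy_i$ has weight $h$.

For $J\subset[n]$ let $\rk J$ be the rank of $(a_i)_{i\in J}$. Put
$$\Lambda_J=\Big\{z\in\A^J:\sum_{i\in J}a_iz_i=0\Big\},$$
and let $Z_J\subset(\A^2)^J$ be its preimage under the flat map $(z_i)_{i \in J}$. Then $Z_J$ is a complete intersection of codimension $\rk J$. If no $z_i$ vanishes identically on $\Lambda_J$ then $Z_J$ is integral, because its generic fiber over $\Lambda_J$ is a torus.

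For $E\subset[n]$ and $\alpha\in\{\pm1\}^E$, let $Z(\alpha)\subset Z$ be defined by the equations $y_i=0$ for $\alpha_i=1$ and $x_i=0$ for $\alpha_i=-1$. Writing $E^c$ for the complement of $E$, we have
$$Z(\alpha)=\A^E\times Z_{E^c},\qquad \dim Z(\alpha)=2n-|E|-\rk E^c.$$
Let $c(\alpha)=[Z(\alpha)]\in\CH_*^\TT(Z)$.

\begin{lemma}\label{lem.relations}
Let $i\in E$. Let $\alpha'$ be the restriction of $\alpha$ to $E\minus i$, and let $\alpha^i$ be obtained from $\alpha$ by changing the sign at $i$.
\begin{enumerate}
\item[(a)] If $\rk(E^c\cup i)=\rk E^c$, then $c(\alpha)$ equals $(h-u_i)c(\alpha')$ when $\alpha_i=1$ and $u_ic(\alpha')$ when $\alpha_i=-1$.
\item[(b)] Otherwise $c(\alpha)+c(\alpha^i)=c(\alpha')$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (a), $Z(\alpha)$ has codimension one in the Cohen-Macaulay scheme $Z(\alpha')$. So it is the Cartier divisor of $y_i$ or of $x_i$. In case (b), $z_i$ vanishes on $\Lambda_{E^c\cup i}$, and so $Z(\alpha')=\A^{E\minus i}\times\{x_iy_i=0\}\times Z_{E^c}$.
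\end{proof}

\begin{lemma}\label{lem.generate}
The map $\ZZ[u,h]\to\CH^*_\TT(Z\cap U_\sigma)$ is surjective.
\end{lemma}

\begin{proof}
Stratify $Z$ according to which coordinates vanish. On a nonempty stratum, let $J$ be the set of $i$ with $z_i\ne0$. The stratum is an open subset of a representation of $\TT$: as coordinates take $z\in\Lambda_J$, the $x_i$ with $i\in J$, and the nonvanishing coordinates with index outside $J$. So its equivariant Chow group is generated by its fundamental class.

The closure of the stratum is the product of the integral scheme $Z_J$ with a coordinate subspace. Its class is therefore a multiple of some $c(\alpha)$ with $E=J^c$. By excision, the $c(\alpha)$ generate $\CH^\TT_*(Z)$ over $\ZZ[u,h]$.

We show by induction on $|E|$ that the restriction of $c(\alpha)$ to $U_\sigma$ lies in the image of $\ZZ[u,h]$. This is clear for $E=\emptyset$, and it follows from the inductive hypothesis if case (a) applies to some $i\in E$.

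Otherwise the flat $F=\bigcap_{i\notin E}a_i^\perp$ is nonzero and (b) applies to every $i\in E$. Modulo the image, the classes $c(\beta)$ with $\beta\in\{\pm1\}^E$ then all agree up to sign. Choose $\rho\in\sigma\cap F$, and choose $\beta$ with $\beta_i\pair{a_i}\rho\ge0$ for all $i\in E$. Then $Z(\beta)\subset W_\rho$, so $c(\beta)$ restricts to zero.
\end{proof}

\subsection{Relations and proof of Theorem \ref{thm.ring}}
The main point is that $\CH^*_\TT(Z\cap U_\sigma)$ has no $h$-torsion. There need not be a Bia\l ynicki-Birula decomposition, or even a fixed point in the quotient. We use a different stratification.

\begin{lemma}\label{lem.localize}
Let $B\subset W$ be locally closed and $\TT$-invariant. Let $B_0\subset B$ be the locus where all the $z_i$ vanish.
\begin{enumerate}
\item[(a)] $\CH^\TT_*(B_0)[h^{-1}]\to\CH^\TT_*(B)[h^{-1}]$ is an isomorphism.
\item[(b)] Let $B'\subset B$ be closed and invariant. If $\CH^\TT_*(B')$ and $\CH^\TT_*(B\minus B')$ have no $h$-torsion, then neither does $\CH^\TT_*(B)$.
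\end{enumerate}
\end{lemma}

\begin{proof}
(a) The localized top Chern class of the section $(z_1,\dots,z_n)$ gives a map in the opposite direction. Both composites are multiplication by $h^n$.

(b) A torsion class on $B$ comes from $B'$. So it suffices to prove that
$$\CH^\TT_*(B')[h^{-1}]\to\CH^\TT_*(B)[h^{-1}]$$
is injective. By (a) we may assume $B=B_0$, which is a finite union of orbits.

Let $\xi\neq0$ be a localized class on $B'$. Lift it to a class $\xi''$ on a closed invariant subset $B''\subset B'$, with $B''$ minimal. Let $O$ be an open orbit of $B''$. By minimality $\xi''|_O\ne0$.

The set $B^\circ=B\minus(B''\minus O)$ is open in $B$ and closed in some invariant open $W^\circ\subset W$. Restrict the image of $\xi$ to $B^\circ$, push it forward to $W^\circ$, and pull it back to $O$. The result is $\xi''|_O$ times the Euler class of the normal bundle of $O$ in $W$.

Let $R$ be the set of $i$ with $x_i=y_i=0$ on $O$. Then $\CH^*_\TT(O)=\ZZ[h][u_i:i\in R]$ is a domain, and the Euler class is $h^{n-|R|}\prod_{i\in R}u_i(h-u_i)\neq0$. So the image of $\xi$ is nonzero.
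\end{proof}

For $p\in W$ let $C(p)\subset M_\RR$ be the cone generated by the $T$-weights of the nonzero coordinates of $p$. For $J\subset[n]$, let $Z_J^\circ\subset Z_J$ be the open set of points $p$ such that no pair $(x_i,y_i)$ with $i\in J$ vanishes and $C(p)$ is the linear span of $(a_i)_{i\in J}$. Let $A_J$ be its equivariant Chow ring for the torus with characters $h$ and $(u_i)_{i\in J}$. The count in the next proof is the one used by Varchenko and Gelfand for their ring of Heaviside functions \cite{VG}.

\begin{lemma}\label{lem.free}
$A_J$ is a free $\ZZ[h]$-module.
\end{lemma}

\begin{proof}
Replacing $M$ by the lattice spanned by $(a_i)_{i\in J}$, we may assume $J=[n]$. Then $Z_J^\circ$ misses every $W_\rho$, so it lies in every $U_\sigma$. By Lemma \ref{lem.generate}, $A_J$ is generated by $h$ and the $u_i$. Since $x_i$ and $y_i$ have no common zero, $u_i^2=0$ in $A_J/(h)$.

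Let $\rho$ be a ray, let $E=\{i:\pair{a_i}\rho\ne0\}$, and let $\alpha\in\{\pm1\}^E$ record the signs of these pairings. Then $c(\alpha)=c(-\alpha)=0$ in $A_J$. Pass from $\alpha$ to $-\alpha$ by changing one sign at a time.

We have $\rk E^c=d-1$ and $\rk(E^c\cup i)=d$ for each $i\in E$. So by Lemma \ref{lem.relations}, using (b) once and then (a) repeatedly, the two classes on either side of the change at $i$ have sum $\pm\prod_{k\in E\minus i}u_k$ modulo $h$. Taking the alternating sum gives
\begin{equation}\label{eq.circuit}
\sum_{i\in E}\pm\prod_{k\in E\minus i}u_k=0\quad\text{in }A_J/(h).
\end{equation}

The sets $E$ which arise here are the circuits of the linear forms $z_i$ on $\Lambda_J$. Relation \eqref{eq.circuit} rewrites the monomial of the broken circuit $E\minus\min E$ in terms of monomials with a smaller sum of indices. So $A_J/(h)$ is spanned over $\ZZ$ by the squarefree monomials containing no broken circuit.

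By the theorems of Whitney and Zaslavsky \cite[Theorems 2.5 and 4.12]{Sta}, the number $r$ of these monomials is the number of components of $\Lambda_J(\RR)\cap(\RR^*)^n$. By the graded Nakayama lemma there is a surjection $\ZZ[h]^r\to A_J$.

On the other hand, the locus in $Z_J^\circ$ where all the $z_i$ vanish is a disjoint union of closed orbits, each with equivariant Chow ring $\ZZ[h]$. There is one orbit for each $\beta\in\{\pm1\}^n$ such that the $\beta_ia_i$ generate $M_\RR$ as a cone. Equivalently, the $\beta_ia_i$ satisfy a linear relation with strictly positive coefficients. These $\beta$ are the sign vectors of the $r$ components.

By Lemma \ref{lem.localize}(a), $A_J[h^{-1}]$ is thus free of rank $r$ over $\ZZ[h^{\pm1}]$. So the surjection $\ZZ[h]^r\to A_J$ is also injective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.ring}]
For $p\in Z$ let $R(p)=\{i:x_i=y_i=0\}$. Under specialization $R(p)$ grows and $C(p)$ shrinks. So the level sets of the pair $(R,C)$ are locally closed, and they can be ordered so that their successive unions are closed. A point $p$ lies in $W_\rho$ exactly when $\rho\geq0$ on $C(p)$, so $Z\cap U_\sigma$ is a union of level sets.

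Fix a nonempty level set, and let $L$ be the largest linear subspace of $C$. Put $J=\{i\notin R:a_i\in L\}$ and $E=(R\cup J)^c$. For $i\in E$, exactly one of $\pm a_i$ lies in $C$, and only the corresponding coordinate is nonzero. Since $L$ is a face of $C$, it is generated by the weights of the nonzero coordinates with index in $J$. So the level set is $\G_m^E\times Z_J^\circ$.

Its $\TT$-equivariant Chow group is therefore $A_J[u_i:i\in R]$, which has no $h$-torsion by Lemma \ref{lem.free}. By Lemma \ref{lem.localize}(b), $\CH^*_\TT(Z\cap U_\sigma)$ has no $h$-torsion.

Let $\mathfrak k$ be the kernel of the surjection in Lemma \ref{lem.generate}. The class $[W_\rho]\in\ZZ[u,h]$ is the homogenization of $f_\rho$. Moreover
$$\CH^*_\TT(U_\sigma)=\ZZ[u,h]/\mathfrak a,\qquad \mathfrak a=([W_\rho]:\rho\in\sigma),$$
so $\mathfrak a\subset\mathfrak k$. Restriction to $Z$ followed by pushforward to $U_\sigma$ is multiplication by $[Z]=h^d$. Hence $h^d\mathfrak k\subset\mathfrak a$. Since $\ZZ[u,h]/\mathfrak k$ has no $h$-torsion, we conclude that
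$$\mathfrak k=(\mathfrak a:h^\infty).$$

This is the homogenization of the ideal $I_\sigma$. Setting $h=0$ in it gives the ideal of leading forms of $I_\sigma$, so \eqref{eq.change} yields the stated presentation. The last assertion of the theorem follows from Proposition \ref{prop.maximal} and excision.
\end{proof}

\subsection{Admissible signatures}
The sign vectors $(\operatorname{sign}\pair{a_i}\rho)_i$ of the rays are the cocircuits of the oriented matroid of $a_1,\dots,a_n$. Its contractions of rank two correspond to the two-dimensional flats.

Las Vergnas' theorem \cite[Theorem 7.1.8]{BLSWZ} says that an odd assignment of signs to the cocircuits comes from a single element extension if and only if this holds on every contraction of rank two. So an admissible $\sigma$ defines an extension by a new element. The cocircuits of the extension which are positive on that element are exactly those given by the rays in $\sigma$ \cite[Proposition 7.1.4]{BLSWZ}.

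Strong elimination in the extension \cite[Theorem 3.2.5]{BLSWZ}, keeping the new element in the support, gives the following property.

\medskip
\noindent$(*)$ \emph{Suppose $\rho,\rho'\in\sigma$ and $\pair{a_k}\rho>0>\pair{a_k}{\rho'}$. Then there is $\rho''\in\sigma\cap a_k^\perp$ such that each weight $\pm a_i$ which is nonnegative on $\rho$ and $\rho'$ is nonnegative on $\rho''$.}
\medskip

Consider polytopes of the form
$$\Pi=\{\lambda\in N_\RR: l_i\le\pair{a_i}\lambda\le m_i\text{ for all }i\}.$$
A ray $\rho$ is \emph{feasible} at $v\in\Pi$ if $v+\delta\rho\in\Pi$ for small $\delta>0$. This is an open condition on $v\in\Pi$. Call $v$ a \emph{sink} if no ray of $\sigma$ is feasible at $v$. A sink is a vertex, because a face of positive dimension is parallel to some pair of rays $\pm\rho$.

\begin{lemma}\label{lem.sink}
If $\sigma$ is admissible, every nonempty $\Pi$ has exactly one sink.
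\end{lemma}

\begin{proof}
Let $v\ne v'$ be points of $\Pi$, and let $\rho$ conform to $v'-v$. Then $\rho$ is feasible at $v$ and $-\rho$ is feasible at $v'$. So $v$ and $v'$ are not both sinks.

We prove existence by induction on $\dim\Pi$, the case of a point being trivial. Choose $k$ such that $a_k$ is not constant on $\Pi$. Each nonempty fiber of $a_k|_\Pi$ is a polytope of the same form and smaller dimension, so it has one sink. The set $\Gamma$ of these sinks is closed in $\Pi$, since feasibility is open. It is thus a compact set which $a_k$ maps bijectively onto an interval, and so it is connected.

Let $\Gamma^\pm\subset\Gamma$ be the open set where some $\rho\in\sigma$ with $\pm\pair{a_k}\rho>0$ is feasible in $\Pi$. By $(*)$ these two sets are disjoint. Neither is all of $\Gamma$, as we see at the maximum and minimum of $a_k$. So some point of $\Gamma$ lies in neither, and that point is a sink of $\Pi$.
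\end{proof}

\subsection{Proof of Theorem \ref{thm.criterion}}\

\smallskip\noindent
(i)$\implies$(ii). We use the valuative criterion, for which it is enough to consider points of the dense torus, up to finite extension of the field. Let $(x,y)$ be a point of $\G_m^{2n}$ over a field with a discrete valuation $\nu$, and suppose that all $T$-invariant monomials are integral at this point. By Farkas' lemma the polytope
$$\Pi=\{\lambda:-\nu(x_i)\le\pair{a_i}\lambda\le\nu(y_i)\}$$
is nonempty. Let $v$ be its sink. It is rational, so after a finite extension it is the valuation of a point $t$ of $T$.

The point $t\cdot(x,y)$ is integral. The nonzero coordinates of its reduction correspond to the inequalities which are equalities at $v$. So the reduction lies in $W_\rho$ exactly when $\rho$ is feasible at $v$. It therefore lies in $U_\sigma$.

\smallskip\noindent
(ii)$\implies$(iii)--(vi). Scaling $W$ gives an action of $\A^1$ on $S=W/\!/T$ for which $0\cdot S$ is the vertex. The map $\mu$ factors through $S$ and vanishes at the vertex, so $\by_\sigma$ is attracting. Apply Theorems \ref{thm.lefschetz} and \ref{thm.stacks}.

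\smallskip\noindent
Each of (iii)--(vi) implies (vii). This is clear for (iii), and for (iv) we look at the identity sector. For the other two, recall from \cite[Section 4]{EG} that the rational Chow rings of $\ix_\sigma$ and $\iy_\sigma$ are the rational operational Chow rings of their coarse spaces, and that capping with the fundamental class is injective on these rings.

If $\kappa$ restricts to zero on $\iy_\sigma$, then $\kappa\cap[\bx_\sigma]$ and $\kappa\cap[\tilde\bx_\sigma]$ pull back to zero on $\by_\sigma$ and $\tilde\by_\sigma$. The second class pushes forward to the first. So either (v) or (vi) gives $\kappa=0$.

\smallskip\noindent
(vii)$\implies$(i). Suppose that admissibility fails for a two-dimensional flat $F$. We construct a nonzero element of the kernel.

Let $E=\{i:a_i|_F\ne0\}$. The rays in $F$ cut it into open sectors. Call a sector \emph{mixed} if exactly one of its two boundary rays is in $\sigma$. Mixed sectors exist and come in opposite pairs. If there were only one pair, a line through it would separate $\sigma\cap F$ from the other rays. So there are mixed sectors $\tau$ and $\tau'$ with $\tau'\ne\pm\tau$.

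Let $\alpha,\beta\in\{\pm1\}^E$ record the signs of the $a_i$ on $\tau$ and $\tau'$. The sets
$$P=\{i\in E:\alpha_i\ne\beta_i\},\qquad Q=\{j\in E:\alpha_j=\beta_j\}$$
are both nonempty.

Put $v_i=2u_i-1$ and $q_\alpha=\prod_{i\in E}(v_i-\alpha_i)$. This polynomial is divisible by $f_\rho$ for both boundary rays $\rho$ of $\tau$, so $q_\alpha\in I_\sigma$. The same holds for $q_{-\alpha}$, $q_\beta$ and $q_{-\beta}$. Thus $I_\sigma$ contains
$$q_\alpha+q_{-\alpha}-q_\beta-q_{-\beta}=4\sum_{i\in P,\,j\in Q}\alpha_i\alpha_j\prod_{k\in E\minus\{i,j\}}v_k+\text{terms of lower degree}.$$
Write $w_i=\alpha_ia_i$. By Theorem \ref{thm.ring}, the polynomial
$$\kappa=\prod_{k\in E}a_k\cdot\Big(\sum_{i\in P}\frac1{w_i}\Big)\Big(\sum_{j\in Q}\frac1{w_j}\Big),$$
of degree $|E|-2$, vanishes in $\CH^*(\iy_\sigma)_\QQ$.

Suppose that it also vanishes in $\CH^*(\ix_\sigma)_\QQ$. By \eqref{eq.lawrence} it is then a homogeneous combination of the $\bar f_\rho$. Restrict this identity to $F$. If $\rho\notin F$, then $\bar f_\rho$ has a factor $a_i$ with $i\notin E$, so it restricts to zero. Dividing by $\prod_{k\in E}a_k$ gives
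\begin{equation}\label{eq.residue}
\Big(\sum_{i\in P}\frac1{w_i}\Big)\Big(\sum_{j\in Q}\frac1{w_j}\Big)=\sum_{\rho\in\sigma\cap F}\ \frac{g_\rho}{\prod_{k\in E,\ \pair{a_k}\rho=0}a_k}
\end{equation}
for some polynomials $g_\rho$ on $F$.

Every term of \eqref{eq.residue} is homogeneous of degree $-2$, so it defines a rational differential on $\mathbb P(F_\CC)=\mathbb P^1$. Each term on the right has at most one pole. By the residue theorem, all residues of the right side vanish.

Now choose $i\in P$. A segment from $\tau$ to $\tau'$ meets $a_i^\perp$ at a point $\lambda$. Every $w_j$ with $j\in Q$ is positive at $\lambda$, so $\lambda\neq0$ and the second factor on the left is finite and nonzero there. The forms $w_k|_F$ with $k\in P$ which vanish at $\lambda$ are positive multiples of one another, since all are positive on $\tau$. So the first factor has a simple pole at $[\lambda]$. The left side of \eqref{eq.residue} thus has a nonzero residue, which is a contradiction. Hence (vii) fails. \qed

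\subsection{Examples}
We use the following test. Let $\rho\in\sigma$ pair nontrivially with at least two of the $a_i$, and let $p_0$ be a general $\rho$-fixed point of $W$. If $p_-\neq0$ has negative $\rho$-weights, then $p_0+p_-$ lies in $W_{\rho'}$ only for $\rho'=-\rho$. So these points lie in $U_\sigma$, and they define a nonconstant map from a weighted projective space to $\bx_\sigma$.

It follows that the character of an ample line bundle on $\bx_\sigma$ is negative on $\rho$. Thus $\bx_\sigma$ is not quasi-projective if some such rays sum to zero.

\begin{example}\label{ex.fail}
Let $M=\ZZ^n/\ZZ(1,\dots,1)$, and let $a_i$ be the images of the basis vectors. The rays are the $\rho_{ij}=e_i-e_j$, so a signature is a tournament on $[n]$. It is admissible exactly when it has no cyclic triangle.

Take $n=3$ and $\sigma=\{\rho_{12},\rho_{23},\rho_{31}\}$. Then $\bx_\sigma$ is a smooth fourfold which is not quasi-projective, and $\CH^1(\bx_\sigma)=\ZZ^2$. The ideal is
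$$I_\sigma=(u_2-u_1u_2,\ u_3-u_2u_3,\ u_1-u_3u_1)=(u_1-u_2,\ u_2-u_3,\ u_1^2-u_1).$$
So Theorem \ref{thm.ring} gives $\CH^*(\by_\sigma)=\ZZ[t]/(3t,t^2)$. Indeed $\by_\sigma$ is the $A_2$ singularity with its singular point removed. This is an example of the kind requested in \cite[Remark 5.7]{Edi}.
\end{example}

\begin{example}\label{ex.hold}
Let $b_1=(1,0)$, $b_2=(0,1)$ and $b_3=(-1,-1)$, and take the six weights $(1,\pm b_j)\in\ZZ^3$. Up to sign, the rays on which $\theta_0=(1,0,0)$ vanishes are
$$\rho_1=(0,0,1),\qquad\rho_2=(0,-1,0),\qquad\rho_3=(0,1,-1).$$
Let $\sigma$ consist of these three rays and all rays on which $\theta_0$ is negative.

Each two-dimensional flat contains exactly one $\rho_j$, so a small perturbation of $\theta_0$ serves as $\theta_F$. Thus $\sigma$ is admissible and all the isomorphisms of Theorem \ref{thm.criterion} hold. But $\rho_1+\rho_2+\rho_3=0$, so $\bx_\sigma$ is not quasi-projective.
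\end{example}

\begin{remark}
Two things are left undetermined. For an inadmissible signature we have computed the integral Chow ring of the stack $\iy_\sigma$, but not the torsion in the Chow groups of its coarse space. Also, Theorems \ref{thm.ring} and \ref{thm.criterion} use that $T$ is a torus, and we have no analogue of them for other reductive groups.
\end{remark}

\end{document}
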